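# A Short Proof of Last-Iterate Convergence for Boosted Perturbed Gradient Ascent in Games

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives a short proof of the last-iterate convergence rates of Gradient Ascent with Boosting Payoff Perturbation (GABP) in smooth monotone games. The main difficulty in the existing analysis is to control how the error left by one epoch affects later epochs. We do this with one application of monotonicity and one completion of the square. The resulting inequality holds on every sample path and contains the errors only through their squares. Together with the textbook contraction estimate for projected gradient steps, it proves both convergence theorems of Abe et al. (2025) under their parameter choices. The constant drops from 17 to 4 with full feedback, and the logarithm disappears with noisy feedback. The same proof shows that shorter epochs improve the noisy rate of GABP from $\tilde{\mathcal O}(T^{-1/7})$ to $\mathcal O(T^{-1/4})$.

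## 1 Introduction

This paper concerns players who repeatedly play a monotone game and see only the gradients of their own payoffs, possibly with noise. One wants the profile actually played, rather than its time average, to approach equilibrium. Plain gradient ascent does not achieve this even in bilinear games.

A remedy is to penalize the distance from an anchoring strategy and to move the anchor periodically (Perolat et al., 2021; Abe et al., 2024). The GABP algorithm of Abe et al. (2025) also pulls the anchor slightly toward the initial strategy. Its authors prove last-iterate rates of $\tilde{\mathcal O}(1/T)$ with full feedback and $\tilde{\mathcal O}(T^{-1/7})$ with noisy feedback. Their proof uses five lemmas. Most of the work goes into showing that a potential function nearly decreases and then extracting a distance bound from it.

The anchors of GABP follow an inexact Halpern iteration, for which there is a general theory (Diakonikolas, 2020; Alacaoglu et al., 2024; Liang et al., 2024; Yang et al., 2026). Quoting that theory would only move the main calculation elsewhere. Our aim is to shorten the calculation itself.

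We first prove an inequality for an arbitrary sequence of anchors (Lemma 4.5). Its proof takes a few lines and uses no Nash equilibrium, no Young's inequality, and no prior bound on the residuals. We then deduce both convergence theorems, and the regret bound, from this inequality and a one-step contraction. Finally, we obtain an $\mathcal O(T^{-1/4})$ noisy rate for GABP, an exponent already known for other algorithms. Apart from elementary facts, the proofs use only Banach's fixed-point theorem.

## 2 Preliminaries

**Monotone games.** Each player $i\in[N]$ has a nonempty compact convex strategy set $\mathcal X_i\subset\mathbb R^{d_i}$ and a differentiable payoff $v_i$ on $\mathcal X=\prod_i\mathcal X_i$. Norms are Euclidean, and $D$ is the diameter of $\mathcal X$. We assume that $V=(\nabla_{\pi_i}v_i)_{i\in[N]}$ satisfies, for some $L>0$ and all $x,x'\in\mathcal X$,

$$
\langle V(x)-V(x'),x-x'\rangle\le 0,\qquad \|V(x)-V(x')\|\le L\|x-x'\|. \tag{1}
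$$

The normal cone at $x\in\mathcal X$ is $N_{\mathcal X}(x)=\{a:\langle a,x'-x\rangle\le0\ \text{for all }x'\in\mathcal X\}$. The projection $\operatorname{Proj}$ onto $\mathcal X$ is nonexpansive, and $x\in\mathcal X$ equals $\operatorname{Proj}(z)$ exactly when $z-x\in N_{\mathcal X}(x)$.

**Nash equilibrium and gap function.** The gap function and the tangent residual are

$$
\mathrm{GAP}(\pi)=\max_{x\in\mathcal X}\langle V(\pi),x-\pi\rangle,\qquad
r^{\tan}(\pi)=\min_{a\in N_{\mathcal X}(\pi)}\|V(\pi)-a\|.
$$

Both vanish exactly at Nash equilibria. For $a\in N_{\mathcal X}(\pi)$ we have $\langle V(\pi),x-\pi\rangle\le\langle V(\pi)-a,x-\pi\rangle$. This gives the standard bound (Cai et al., 2022)

$$
\mathrm{GAP}(\pi)\le D\,r^{\tan}(\pi). \tag{2}
$$

**Problem setting.** Play starts from a fixed $\pi^1\in\mathcal X$. At iteration $t$, the players use $\pi^t$ and each observes her own block of $V(\pi^t)+\xi^t$. *Full feedback* means $\xi^t=0$. We write $\mathcal F_t$ for the $\sigma$-algebra generated by the feedback before iteration $t$.

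## 3 Gradient ascent with boosting payoff perturbation

Fix a perturbation strength $\mu>0$ and an integer $T_\sigma\ge1$, and split time into epochs of length $T_\sigma$. Iteration $t$ is step $s(t)$ of epoch $k(t)$, where

$$
k(t)=\lceil t/T_\sigma\rceil,\qquad s(t)=t-(k(t)-1)T_\sigma .
$$

Epoch $k$ starts at the anchor $\sigma^k=\pi^{(k-1)T_\sigma+1}$. Define

$$
\hat\sigma^k=\frac{k\sigma^k+\sigma^1}{k+1},\qquad F^k(x)=V(x)-\mu(x-\hat\sigma^k),
$$

and note that $\|\hat\sigma^k-\sigma^k\|\le D/k$. Written jointly for all players, the GABP update of Abe et al. (2025) is

$$
\pi^{t+1}=\operatorname{Proj}\Big(\pi^t+\eta_t\big(F^{k(t)}(\pi^t)+\xi^t\big)\Big). \tag{3}
$$

## 4 Last-iterate convergence rates

The two theorems below contain Theorems 4.1 and 4.3 of Abe et al. (2025).

### 4.1 Full feedback setting

**Theorem 4.1.** *Suppose that $\xi^t=0$, that $\eta_t=\eta\in\big(0,\frac{\mu}{L^2+\mu^2}\big]$, and that $T_\sigma\ge\frac{3\ln T}{\ln(1+\eta\mu)}$. Then for every $t\in[T]$,*

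$$
\mathrm{GAP}(\pi^{t+1})\le D\,r^{\tan}(\pi^{t+1})\le\frac{4D^2T_\sigma}{t}\Big(\mu+\frac{1+\eta L}{\eta}\Big).
$$

The original theorem takes $\eta<\mu/(L+\mu)^2$ and $T_\sigma=c\max(1,\ell)$, where $c\ge1$ and $\ell=\frac{6\ln 3(T+1)}{\ln(1+\eta\mu)}$. These choices satisfy our hypotheses, and $T_\sigma\le c(\ell+1)$. We therefore recover its bound with 4 in place of 17.

### 4.2 Noisy feedback setting

**Assumption 4.2.** For all $t$ and $i$, $\mathbb E[\xi_i^t\mid\mathcal F_t]=0$ and $\mathbb E[\|\xi_i^t\|^2\mid\mathcal F_t]\le C^2$.

**Theorem 4.3.** *Suppose that Assumption 4.2 holds and that $\|V\|\le\zeta$ on $\mathcal X$. Let*

$$
\kappa=\frac\mu2,\qquad \theta=\frac{3\mu^2+8L^2}{2\mu},\qquad \eta_t=\frac1{\kappa s(t)+2\theta},\qquad
M=\max\Big\{\frac{2\theta D^2}{\kappa},\frac{NC^2}{\kappa^2}\Big\}.
$$

*Then for every $t\ge1$, with $k=k(t)$ and $s=s(t)$,*

$$
\mathbb E[\mathrm{GAP}(\pi^{t+1})]\le\mu D\left(\frac{2D}{k}+\sqrt{\frac{kM}{T_\sigma}}\right)+(LD+\zeta)\sqrt{\frac Ms}. \tag{4}
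$$

*In particular:*

*(a) If $T_\sigma=c\max(T^{6/7},1)$ for a constant $c\ge1$, then $\mathbb E[\mathrm{GAP}(\pi^{T+1})]=\mathcal O(T^{-1/7})$.*

*(b) If $T_\sigma=\Theta(T^{3/4})$ and $T_\sigma$ divides $T$, then $\mathbb E[\mathrm{GAP}(\pi^{T+1})]=\mathcal O(T^{-1/4})$.*

Part (a) is the original theorem without its factor $\ln T$. Appendix B.2 explains why a bound valid for all $t$ must depend on $s$.

### 4.3 Proof sketch of Theorems 4.1 and 4.3

Both theorems rest on the same two lemmas. Appendices A and B give the complete proofs.

**(1) Contraction within an epoch.** During epoch $k$, the iterates approach the equilibrium $p^k$ of the perturbed game, which Abe et al. denote by $\pi^{\mu,k}$. One standard estimate covers both feedback models.

**Lemma 4.4.** *For each $k$ there is a unique $p^k\in\mathcal X$ with $F^k(p^k)\in N_{\mathcal X}(p^k)$. Under Assumption 4.2, if $k=k(t)$ and $0<\eta_t\le\frac{\mu}{L^2+\mu^2}$, then*

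$$
\mathbb E\big[\|\pi^{t+1}-p^k\|^2\mid\mathcal F_t\big]\le(1-\eta_t\mu)\|\pi^t-p^k\|^2+\eta_t^2NC^2 .
$$

*With full feedback, this holds deterministically with $C=0$.*

**(2) Distance between $p^k$ and $\sigma^k$.** The next lemma is the central step. It does not depend on how the anchors were produced.

**Lemma 4.5.** *For any anchors $\sigma^1,\sigma^2,\ldots\in\mathcal X$ and every $k\ge1$,*

$$
k^2\|p^k-\sigma^k\|^2\le\|p^k-\sigma^1\|^2+\sum_{l=2}^k l^2\|\sigma^l-p^{l-1}\|^2. \tag{5}
$$

To prove it, we write the monotonicity inequality for $p^k$ and $p^{k-1}$ in terms of the extrapolated point $y=(k+1)p^k-kp^{k-1}$. Completing the square on each side gives the increment of (5).

**(3) The rates.** If each epoch ends within $\varepsilon$ of its target $p^l$, then (5) gives $\|p^k-\sigma^k\|\le D/k+\sqrt k\,\varepsilon$. By Lemma 4.4, $\varepsilon$ is exponentially small in $T_\sigma$ with full feedback. With noise, it is $\mathcal O(T_\sigma^{-1/2})$ in root mean square. The triangle inequality turns these estimates into the two theorems.

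## 5 Individual regret bound

Player $i$'s dynamic regret is

$$
\mathrm{DynamicReg}_i(T)=\sum_{t=1}^T\Big(\max_{x\in\mathcal X_i}v_i(x,\pi_{-i}^t)-v_i(\pi^t)\Big).
$$

It dominates her external regret, in which one $x$ is used for all $t$. The regret theorem of Abe et al. (2025) follows as in their paper (Appendix C).

**Theorem 5.1.** *In the setting of Theorem 4.1, with $T\ge2$ and $T_\sigma=\mathcal O(\ln T)$, every player has $\mathrm{DynamicReg}_i(T)=\mathcal O((\ln T)^2)$.*

## 6 Related literature

The map $\hat\sigma^k\mapsto p^k$ is the resolvent of $(N_{\mathcal X}-V)/\mu$. If every epoch were solved exactly, $\hat\sigma^k$ would be the iteration of Halpern (1967) for this map. Residual rates of order $1/k$ for Halpern-type iterations are due to Sabach and Shtern (2017), Diakonikolas (2020), Lieder (2021), and Kim (2021). Anchoring also gives $\mathcal O(1/T)$ rates for explicit gradient methods (Yoon and Ryu, 2021; Cai and Zheng, 2023). The quantity that we telescope is a variant of the usual Halpern potential, which appears in Diakonikolas (2020) and is revisited by Yoon et al. (2026).

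The closest results to Lemma 4.5 concern inexact resolvents. Diakonikolas (2020) analyzed this setting. Alacaoglu et al. (2024) and Liang et al. (2024) showed that errors $\varepsilon_k$ of roughly $k^{-3/2}$ can be tolerated. Yang et al. (2026) obtain the accelerated rate when $\sum_k k^2\varepsilon_k^2<\infty$, in a more general preconditioned framework. The order of the error term in (5) is therefore known. Our contribution is the form of (5) and its direct derivation, which Appendix D compares with earlier arguments.

The remaining ingredients are standard. The contraction in Lemma 4.4 is the classical one for strongly monotone variational inequalities (Facchinei and Pang, 2003). The induction under noise is the usual one in stochastic approximation (Nemirovski et al., 2009). We pass from distances to the tangent residual and the gap as Abe et al. (2025) do.

For noisy feedback, Ito et al. (2026) and Zheng et al. (2026) obtain $\mathcal O(T^{-1/4})$ for other regularized methods when the horizon is known. Kim and Alacaoglu (2026) achieve this rate without knowing the horizon. Their comparison lists GABP at $\tilde{\mathcal O}(T^{-1/7})$, and Theorem 4.3(b) closes this difference for a known horizon.

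## 7 Conclusion

The convergence guarantees of GABP follow from a one-step contraction and a single pathwise inequality for the anchors. The same inequality shows that the exponent $1/7$ can be raised to $1/4$ by changing only the epoch length. We do not know whether $1/4$ is the best exponent for GABP.

## Appendix A. Proofs for Theorem 4.1

### A.1 Proof of Theorem 4.1

Fix $t\in[T]$ and let $k=k(t)$, so that $t/T_\sigma\le k\le T$. For $2\le l\le k$, Lemma 4.4 applied throughout epoch $l-1$ gives

$$
\|\sigma^l-p^{l-1}\|^2\le(1-\eta\mu)^{T_\sigma}D^2\le(1+\eta\mu)^{-T_\sigma}D^2\le D^2/T^3.
$$

Lemma 4.5 then gives $\|p^k-\sigma^k\|\le\sqrt2D/k$.

By Lemma 4.4, the distance to $p^k$ does not increase during epoch $k$. So $\sigma^k$, $\pi^t$, and $\pi^{t+1}$ all lie within $\sqrt2D/k$ of $p^k$. Hence both $\|\pi^{t+1}-\pi^t\|$ and $\|\pi^t-\hat\sigma^k\|$ are at most $(2\sqrt2+1)D/k\le4D/k$.

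By (3), $F^k(\pi^t)+(\pi^t-\pi^{t+1})/\eta\in N_{\mathcal X}(\pi^{t+1})$. Taking this vector in the definition of $r^{\tan}$,

$$
r^{\tan}(\pi^{t+1})\le\Big(L+\frac1\eta\Big)\|\pi^{t+1}-\pi^t\|+\mu\|\pi^t-\hat\sigma^k\|\le\frac{4D}{k}\Big(\mu+L+\frac1\eta\Big).
$$

Now use $1/k\le T_\sigma/t$ and (2). ∎

### A.2 Proof of Lemma 4.4

Let $0<\eta\le\mu/(L^2+\mu^2)$, so that $\eta\mu<1$, and put $G(x)=x+\eta F^k(x)$. By (1),

$$
\begin{aligned}
\|G(x)-G(x')\|^2&=\|(1-\eta\mu)(x-x')+\eta(V(x)-V(x'))\|^2\\
&\le\big((1-\eta\mu)^2+\eta^2L^2\big)\|x-x'\|^2\le(1-\eta\mu)\|x-x'\|^2.
\end{aligned}\tag{6}
$$

So $\operatorname{Proj}\circ\,G$ is a contraction of $\mathcal X$ and has a unique fixed point $p^k$. The fixed-point equation is equivalent to $F^k(p^k)\in N_{\mathcal X}(p^k)$, which does not involve $\eta$. As the limit of the fixed-point iteration, $p^k$ is a measurable function of $\hat\sigma^k$. It is therefore $\mathcal F_t$-measurable when $k=k(t)$.

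Take $\eta=\eta_t$. Since the projection is nonexpansive,

$$
\|\pi^{t+1}-p^k\|^2\le\|G(\pi^t)-G(p^k)+\eta_t\xi^t\|^2.
$$

Expand the square and condition on $\mathcal F_t$. The cross term vanishes, and (6) and Assumption 4.2 bound the other two terms. ∎

### A.3 Proof of Lemma 4.5

Place the origin at $\sigma^1$, and set

$$
w^k=(k+1)(p^k-\hat\sigma^k)=(k+1)p^k-k\sigma^k,\qquad \Phi^k=\|w^k-p^k\|^2-\|p^k\|^2 .
$$

Thus $\Phi^k=k^2\|p^k-\sigma^k\|^2-\|p^k-\sigma^1\|^2$, and $\Phi^1=0$.

Let $k\ge2$. Add the inequalities $\langle F^k(p^k),p^{k-1}-p^k\rangle\le0$ and $\langle F^{k-1}(p^{k-1}),p^k-p^{k-1}\rangle\le0$. By monotonicity,

$$
\Big\langle\frac{w^k}{k+1}-\frac{w^{k-1}}{k},\,p^k-p^{k-1}\Big\rangle\le0.
$$

Multiply by $k(k+1)$. With $y=(k+1)p^k-kp^{k-1}$, the result reads

$$
\langle w^k,y-p^k\rangle\le\langle w^{k-1},y-p^{k-1}\rangle .
$$

Apply the identity $2\langle w,y-p\rangle=\|w-p\|^2-\|p\|^2-\|y-w\|^2+\|y\|^2$ to both sides:

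$$
\Phi^k-\|y-w^k\|^2\le\Phi^{k-1}-\|y-w^{k-1}\|^2\le\Phi^{k-1}.
$$

Since $y-w^k=k(\sigma^k-p^{k-1})$, summing these inequalities gives (5). ∎

## Appendix B. Proofs for Theorem 4.3

### B.1 Proof of Theorem 4.3

Put $b=2\theta/\kappa$. At step $s$ of an epoch, $\eta_t=\frac1{\kappa(s+b)}\le\frac1{2\theta}\le\frac{\mu}{L^2+\mu^2}$, so Lemma 4.4 applies. Let $e_s$ be the mean squared distance to the epoch's target after $s$ steps. We claim that $e_s\le M/(s+b)$. This holds for $s=0$ because $bD^2\le M$. Inductively, with $n=s+b>2$,

$$
e_s\le\Big(1-\frac2n\Big)\frac M{n-1}+\frac M{n^2}\le\frac{(n-2)M+M}{n(n-1)}=\frac Mn .
$$

Now fix $t$, and let $k=k(t)$ and $s=s(t)$. The claim gives $\mathbb E\|\pi^{t+1}-p^k\|^2\le M/s$ and $\mathbb E\|\sigma^l-p^{l-1}\|^2\le M/T_\sigma$ for $2\le l\le k$. Taking expectations in (5),

$$
\mathbb E\|p^k-\sigma^k\|^2\le\frac{D^2}{k^2}+\frac{kM}{T_\sigma},
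\qquad\text{so}\qquad
\mathbb E\|p^k-\hat\sigma^k\|\le\frac{2D}k+\sqrt{\frac{kM}{T_\sigma}} .
$$

Write $\pi=\pi^{t+1}$. For every $x\in\mathcal X$, the condition $F^k(p^k)\in N_{\mathcal X}(p^k)$ yields

$$
\begin{aligned}
\langle V(\pi),x-\pi\rangle&=\langle V(p^k),x-p^k\rangle+\langle V(p^k),p^k-\pi\rangle+\langle V(\pi)-V(p^k),x-\pi\rangle\\
&\le\mu D\|p^k-\hat\sigma^k\|+(\zeta+LD)\|\pi-p^k\|.
\end{aligned}
$$

Maximizing over $x$ and taking expectations proves (4).

If $T_\sigma=\Theta(T^{1-\alpha})$ with $0<\alpha\le1/4$, then $k(T)=\Theta(T^\alpha)$, and (4) becomes

$$
\mathbb E[\mathrm{GAP}(\pi^{T+1})]=\mathcal O\big(T^{-\alpha}+s(T)^{-1/2}\big). \tag{7}
$$

When $T_\sigma$ divides $T$, as the proof of Abe et al. assumes, we have $s(T)=T_\sigma$. Then $\alpha=1/7$ gives (a) and $\alpha=1/4$ gives (b).

Their statement does not mention divisibility, so we check that (a) holds without it. Since $T_\sigma=cT^{6/7}$ is an integer, $c^7=u/u'$ for fixed positive integers $u,u'$. Let $g=\gcd(T,T_\sigma)$. Then $u'g(T_\sigma/g)^7=u(T/g)^6$, so $T_\sigma/g$ divides $u$. Because $s(T)$ is a positive multiple of $g$, we get $s(T)\ge T_\sigma/u$, and (7) again gives (a). ∎

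### B.2 The length of the last epoch

If $cT^{6/7}$ is rounded to an integer, (7) gives the rate $T^{-1/7}$ whenever $s(T)=\Omega(T^{2/7})$. Some condition on the last epoch is then needed, because the learning rate restarts in every epoch.

For example, take one player with $\mathcal X=[-1,1]$, $v(x)=-x^2/2$, $L=1$, and independent uniform signs $\xi^t$. Here $\mathrm{GAP}(x)\ge|x|$. When $s(t)=1$, we have $\eta_t=\eta_1<1$, and at least one of the two signs produces $|\pi^{t+1}|\ge\eta_1$. Hence $\mathbb E[\mathrm{GAP}(\pi^{t+1})]\ge\eta_1/2$ after the first step of every epoch.

## Appendix C. Proof of Theorem 5.1

Applying (1) to profiles that differ only in player $i$'s strategy shows that $v_i$ is concave in that strategy. So the $t$-th term of $\mathrm{DynamicReg}_i(T)$ is at most $\mathrm{GAP}(\pi^t)$. By Theorem 4.1, the sum is at most $\mathrm{GAP}(\pi^1)+\mathcal O(T_\sigma\sum_{t<T}1/t)=\mathcal O((\ln T)^2)$. ∎

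## Appendix D. Comparison with existing analyses

Write $g^k=p^k-\hat\sigma^k$ and $\delta^k=\sigma^{k+1}-p^k$.

**The original proof.** The potential $P^k$ of Abe et al. (2025) is related to ours by

$$
2P^{k+1}=\Phi^k+(k+1)\|g^k\|^2+2(k+1)^2\langle\delta^k,g^k\rangle .
$$

Their increment bound (Lemma B.3) is linear in the errors, with weights of order $k^2$, and this leads to the exponent $1/7$. To extract a distance from $P^k$, they introduce a Nash equilibrium and apply Young's inequality twice. They then solve a quadratic inequality separately for each feedback model (Lemmas B.2 and C.2). These steps disappear here, because $\Phi^k$ is the quantity to be bounded minus a term of size at most $D^2$. Lemma 4.4 and the induction in Appendix B.1 replace their two three-point arguments (Lemmas B.1 and C.1).

**Inexact Halpern bounds.** In our notation and up to constants, Alacaoglu et al. (2024, Section 2.2.1) bound $k^2\|g^k\|^2$ by

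$$
\|\sigma^1-\pi^*\|^2+\sum_{l<k}\Big(l^2\|\delta^l\|^2+l\,\|g^l\|\,\|\delta^l\|\Big),
$$

where $\pi^*$ is an equilibrium. The right side contains the residuals being estimated, so they close the bound with a further induction and a tolerance schedule. Inequality (5) has no such term, and expectations can be taken in it directly. Their bound also covers unbounded domains, while we use the diameter, as the theorems for GABP do.

**Comparison with an exact trajectory.** One could instead prove the rate for exact Halpern iteration and then bound the distance from the anchors to the exact sequence. That route needs both a potential argument and a second recursion, and errors of size $\varepsilon$ accumulate to order $k\varepsilon$. In Appendix A.3, the error is simply the square $\|y-w^k\|^2$ in the identity that proves the exact case, so it costs no additional step.
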